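# TAB-Q: Exact Quantum Coalition Structure Generation at and below $2^n$

Claude

*Autonomous unpublished manuscript*

## Abstract

The Coalition Structure Generation problem (CSGP) asks for a most valuable partition of $n$ agents. For arbitrary coalition values, the known classical algorithms need time close to $3^n$, and the quantum approach BILP-Q has no guarantee of finding the optimum. We propose TAB-Q, a pair of bounded-error quantum algorithms that solve every instance exactly. The first is a circuit of $2^{n+o(n)}$ one- and two-qubit gates, including data loading, that uses no quantum random access memory (QRAM). This gate count is optimal up to the $o(n)$ term. The second uses QRAM and an oracle for the coalition values, and runs in time $O(1.814^n)$. Every classical algorithm needs $\Omega(2^n)$ queries to that oracle, so the advantage in this model is unconditional.

## 1 Introduction

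Forming teams of agents is a basic task in multi-agent systems, and its cost makes it a natural target for quantum computing. Quantum work on this task has concentrated on variational algorithms and annealing, whose worst-case success probability is unknown. Here we ask what a fault-tolerant quantum computer can guarantee for every coalition game.

### 1.1 Background

A game consists of agents $A=\{1,\dots,n\}$ and a characteristic function $v$ on the subsets of $A$, with $v(\emptyset)=0$. The values are arbitrary integers of $\mathrm{poly}(n)$ bits. A *coalition structure* $CS$ is a partition of $A$, and its value is $\sum_{C\in CS}v(C)$. The CSGP asks for a structure of maximum value, together with that value.

Let $w(S)$ be the optimum for the agents in $S$. Then $w(\emptyset)=0$ and

$$w(S)=\max_{\emptyset\ne C\subseteq S}\big(v(C)+w(S\setminus C)\big),\tag{1}$$

which gives the classical $O(3^n)$ dynamic program [2].

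We consider two quantum models.

- In the **circuit model**, the table of all values is the input, and we count one- and two-qubit gates on arbitrary wires. This is the cost measure used for BILP-Q [1].
- In the **QRAM model**, we may also query $v$ in superposition and swap a qubit with a memory location whose address is in superposition, as in [16]. Each operation takes unit time.

### 1.2 Contribution

**Theorem 1.** *In the circuit model, the CSGP can be solved with probability at least $2/3$ by a uniform circuit of $2^{n+o(n)}$ gates. Every circuit that solves it has $\Omega(2^n)$ gates.*

**Theorem 2.** *In the QRAM model, the CSGP can be solved with probability at least $2/3$ in time $2^{0.859n+o(n)}=O(1.814^n)$. Every bounded-error classical algorithm makes $\Omega(2^n)$ queries to $v$.*

The difficult games are those whose optimum consists of a few coalitions of linear size. Tabulating all unions of two such coalitions is too slow, so both algorithms compute only part of that table. The first computes the part that agrees with a partial guess of the solution. The second stores a sample in a tree and changes the sample by nested quantum search.

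## 2 Related works

BILP-Q [1] encodes the CSGP as a quadratic binary problem. With $p$ QAOA layers it uses $(2^n-1)(2p+1)+3ps$ gates, where $s$ is the number of interacting pairs of variables. Its favourable comparison with $3^n$ requires small $s$. However, the interaction between distinct coalitions $C,C'$ is proportional to $|C\cap C'|$. There are $4^n-3^n$ ordered intersecting pairs, of which $2^n-1$ have $C=C'$. For unrestricted games, therefore,

$$s=(4^n-3^n-2^n+1)/2,$$

and the count is $\Theta(p\,4^n)$. Theorem 1 reaches the exponent of the sparsest case considered in [1], for all games and with a guarantee of optimality. The successors GCS-Q and QuACS [9] treat only induced subgraph games.

Classically, IDP, BOSS and SEFAR [3, 4, 5] have worst-case bound $O(3^n)$. Inclusion–exclusion takes time $2^nM$, up to polynomial factors, for values bounded by $M$ [6], which is exponential in the bit length. Stoian [7] recently obtained base $2.9987$ for min-sum subset convolution, and hence for the CSGP, by a reduction to subcubic min-plus products [8]. Faster products lower that base, but no classical improvement can match Theorem 2.

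Ambainis et al. [10] combined a table of small subsets with nested quantum search, and solved Set Cover with base $1.728$. Miyamoto [11] improved the base to $1.70961$, and Meng and Tupker [12] obtained $1.742$ without QRAM. These bounds carry a factor polynomial in the number of sets, which is $2^n-1$ in the CSGP. Shimizu and Mori [13] use the structure of independent sets to colour graphs in time $O(1.914^n)$. Gaspers and Li [14] solve unweighted partition problems with base $\sqrt{2+c}$ when candidate parts can be enumerated with base $c<2$. An arbitrary game offers no such structure.

We build on several ideas from this literature. The table of small subsets and the two-level search over four parts come from [10]. Quantum search over restricted tables appears in [11, 15]. Shrinking a table in small steps to avoid QRAM, as in Lemma 2(a), is the progressive refinement of [12]. Maintaining a sample during a search is due to Ambainis [16], with general and nested versions in [17, 18]. Our additions are the schedule of merges inside a partial guess, the sampled trees with truncated lists, and the analysis covering all coalition sizes.

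## 3 TAB-Q: Exact Quantum Algorithms for CSGP

Logarithms are binary and $H$ is the binary entropy. Put

$$F(x)=H(x)+x/2,\qquad J(x)=H(x)+x.$$

Both functions are concave, $F$ increases on $[0,1/2]$, and $J\le\log 3<1.585$. The numerical estimates below use $H'(x)=\log\frac{1-x}{x}$ and these rounded values.

| $x$ | $1/6$ | $.215$ | $2/9$ | $1/4$ | $.282$ | $2/7$ | $.3$ | $1/3$ | $.4$ | $3/7$ | $4/9$ |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $H(x)$ | .65002 | .75093 | .76420 | .81128 | .85816 | .86312 | .88129 | .91830 | .97095 | .98523 | .99108 |

We use three known tools, with costs stated up to factors $\mathrm{poly}(n)$.

- **Maximum finding** [19]. The maximum of $N$ values can be computed with $\sqrt N$ evaluations and further gates.
- **Detection** [21]. Suppose that the marked fraction of a set is either zero or at least $\varepsilon$. Given the uniform superposition, phase estimation of the Grover iterate decides which case holds. It uses $\varepsilon^{-1/2}$ controlled marking operations and reflections about that superposition.
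- **Batch lookup** [20]. A reversible sorting network performs $N$ simultaneous lookups in a table of $N$ entries with $N$ gates. Both the addresses and the table may be in superposition.

Each subroutine below computes a well-defined function of its input. We amplify it, copy the answer and uncompute, so that its own error is at most $2^{-n^2}$ in norm. This costs a polynomial factor per nesting level. There are $2^{O(n)}$ calls in total and their errors add, so we may treat them as exact. The nesting depth is $O(\sqrt n)$, so the polynomial factors multiply to $2^{o(n)}$.

### 3.1 A formulation with few groups

It suffices to compute the optimal value. To see this, replace $v(C)$ by

$$(n+1)^n\,v(C)+\sum_{i\in C}\min(C)\,(n+1)^{i-1}.$$

A structure that is optimal for the new values is optimal for the old ones. The last $n$ digits of its value in base $n+1$ name the coalition of each agent.

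Fix $\alpha\in(1/5,1/2)$. Define $f(S)=w(S)$ if $|S|\le\alpha n$, and $f(S)=v(S)$ otherwise. A *profile* is a list $a_1\le\dots\le a_k$ of positive multiples of $1/n$ with sum $1$, such that $a_1+a_2>\alpha$ if $k\ge2$. Since $a_1+a_2\le2/k$, we have $k<2/\alpha$. Thus there are polynomially many profiles.

Given a profile, set $L=\lceil\sqrt n\rceil$, $b_i=\lceil a_in/L\rceil$ and $b=\sum_ib_i$. Add $Lb-n=O(\sqrt n)$ dummy agents, which $f$ ignores. Divide all agents into *cells* $A_1,\dots,A_L$ of size $b$. A partition into *groups* $G_1,\dots,G_k$ is *regular* if $|G_i\cap A_j|=b_i$ for all $i,j$. The *regular problem* is to maximize $\sum_if(G_i)$ over regular partitions.

**Lemma 1.** *In either model, the values $w(S)$ with $|S|\le\alpha n$ can be computed at cost $2^{F(\alpha)n+o(n)}$. The CSGP then reduces, with high probability, to $2^{o(n)}$ regular problems.*

*Proof.* For $s=1,\dots,\lfloor\alpha n\rfloor$, apply maximum finding to (1) for every set of size $s$. This costs $\binom ns2^{s/2}\mathrm{poly}(n)$. In the circuit model, run the $\binom ns$ searches in parallel and answer their queries by batch lookup. This is possible within the bound because there are at most $(n+1)\binom ns$ sets of size at most $s$.

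Every sum $\sum_i f(G_i)$ is the value of some coalition structure. Conversely, take an optimal structure and repeatedly unite two parts whose total size is at most $\alpha n$. The final sizes form a profile. Each final part is an original coalition or has size at most $\alpha n$, so their $f$-values sum to the optimum.

Pad these parts to sizes $Lb_i$ and choose the cells at random. The padded partition is regular with probability

$$\binom{b}{b_1,\dots,b_k}^{L}\Big/\binom{Lb}{Lb_1,\dots,Lb_k}\ \ge\ (b+1)^{-kL}=2^{-o(n)},$$

by the entropy bounds on multinomial coefficients. It remains to try every profile with $n(b+1)^{kL}$ random choices of cells and keep the best value. ∎

If $k<4$, we add empty groups to make $k=4$. We have $b_i/b=a_i+O(n^{-1/2})$, and entropy is uniformly continuous. Hence we may compute all exponents from the $a_i$, at a loss of $o(n)$.

A *block* $I$ is either one group index or a pair of them. Its *size* is $\sum_{i\in I}a_i$, so every pair of nonempty groups has size above $\alpha$. A set is *$I$-regular* if it has $\sum_{i\in I}b_i$ agents in each cell. For a single group put $f_I=f$. For a pair $I=\{i,j\}$ and an $I$-regular set $X$, put

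$$f_I(X)=\max\{f(Y)+f(X\setminus Y):\ Y\subseteq X\text{ is }\{i\}\text{-regular}\}.\tag{2}$$

Replacing two groups by their pair leaves the optimum unchanged. Both algorithms use this to reach four blocks.

### 3.2 Solving CSGP without QRAM

A *view* assigns to each cell a partition of $\{1,\dots,k\}$ into *classes*, each a union of current blocks. A *guess* distributes the agents of each cell among its classes, in the numbers prescribed by the $b_i$. Let $N$ be the number of guesses for the view.

Given a guess, the *table* of block $I$ lists $f_I(X)$ for all $I$-regular sets $X$ that agree with the guess. We index it by the ranks of $X$ within the relevant class of each cell, so its layout does not depend on the guess.

Consider a block of size $x$. In a given cell, let $c$ be the size of its class and let $h$ be the entropy of the list of class sizes. The *load* of the block is the average over all cells of

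$$h/2+c\,H(x/c).\tag{3}$$

If the load is $\lambda$, then $\sqrt N$ times the length of the table is $2^{\lambda n+o(n)}$. The second term in (3) is at most $\min\{c,H(x)\}$, and it vanishes if the block is a whole class.

A *solver* for a view takes a guess and its tables, and returns the best value that agrees with the guess. Its *weighted cost* is $\sqrt N$ times its gate count. The trivial view has one class per cell. There $N=1$, and a solver solves the regular problem.

**Lemma 2.**

*(a) Let $V'$ refine $V$, and suppose all loads in both views are at most $1$. A solver for $V'$ of weighted cost $W$ gives a solver for $V$ of weighted cost $2^{o(n)}(W+2^n)$.*

*(b) Let $I$ be a pair of size $p\le0.4$. Suppose that in each cell either $I$ is a class or there is only one class. Let $\mu$ be the average over cells of $h/2+p$ in the first case and $F(p)$ in the second. Then the table of $I$ can be computed from the tables of its two groups at weighted cost $2^{\mu n+o(n)}$.*

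*Proof.* (a) Sort the cells into a constant number of types according to their partitions in $V$ and $V'$. Pass from $V$ to $V'$ in $T=\lceil n^{1/4}\rceil$ steps, refining a $1/T$ fraction of each type per step, up to rounding. Each intermediate load is a convex combination of its two end values, up to $o(1)$.

After step $t$, let $N_t$ be the number of guesses and $M_t$ the total table length. Then $\sqrt{N_t}M_t\le2^{n+o(n)}$. A step concerns $O(n^{3/4})$ agents, so $N_{t+1}/N_t=2^{o(n)}$.

The solver for step $t$ applies maximum finding to the $N_{t+1}/N_t$ extensions of its guess. For each extension it extracts the smaller tables by batch lookup and calls the next solver. The weighted costs therefore satisfy

$$W_t\le\mathrm{poly}(n)\big(W_{t+1}+\sqrt{N_{t+1}}\,M_t\big),$$

which proves (a).

(b) Let $e$ be the fraction of cells in which $I$ is a class. The output table has $M=2^{(1-e)H(p)n+o(n)}$ entries. Loop over the at most $2^{epn+o(n)}$ ways to split $I$ in those cells. Each choice selects two subtables on fixed wires. Each subtable has at most $M$ entries, because $p\le0.4$.

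For all $M$ outputs in parallel, apply maximum finding to the at most $2^{(1-e)pn+o(n)}$ splits in the remaining cells, using batch lookup. Keep the best result of the loop for each output. This takes $2^{(ep+(1-e)F(p))n+o(n)}$ gates, and multiplying by $\sqrt N$ proves (b). ∎

**The circuit.** Choose $m=k-4$ disjoint pairs $I_1,\dots,I_m$. Choose disjoint sets of cells $E_1,\dots,E_m$ containing fractions $e_1,\dots,e_m$ of all cells, up to rounding. Start from the trivial view, whose tables are read from $f$ by batch lookup.

1. In stage $i=1,\dots,m$, refine the view by making $I_i$ a separate class in every cell of $E_1\cup\dots\cup E_i$. Then merge $I_i$ by Lemma 2(b), and call the exponent of this merge $\mu_i$.
2. Refine until the four remaining blocks are separate classes in every cell. Each table now has one entry. Add the four entries.

In the first view all loads are at most $1$. In the last view they are at most $\frac12\log4=1$, and the solver has weighted cost at most $2^{n+o(n)}$. In stage $i$, the loads of $I_i$ and of its two groups are at most $\mu_i$. Hence the circuit has $2^{n+o(n)}$ gates provided that

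$$\text{in each stage } i,\quad \mu_i\le1\ \text{ and every block disjoint from } I_i \text{ has load at most } 1.\tag{4}$$

Section 3.4 gives parameters that satisfy (4) for every profile.

### 3.3 Solving CSGP with QRAM

In this subsection each group may have its own value function. It may take the value $-\infty$, and it must be computable in time $2^{o(n)}$. By maximum finding, (2) then takes time $2^{xn/2+o(n)}$ for a pair of size $x$.

Fix a target exponent $\gamma\ge0.8$. For a pair $I$ of size $x\le0.6$, let $\sigma$ be the number of possible intersections of an $I$-regular set with one cell. Define

$$\delta=\max\{0,F(x)-\gamma\},\qquad \kappa=\lceil\sigma2^{-\delta b}\rceil,\qquad \rho=\kappa/\sigma\in[2^{-\delta b},1].$$

The *sample tree* of $I$ is a complete $\kappa$-ary tree of depth $L$. Each node at depth $j\ge1$ is labelled with one of the $\sigma$ admissible subsets of $A_j$. Each leaf stores $f_I(X)$, where $X$ is the union of the labels on its path. Since $\delta\le H(x)$, there are at most $2^{(H(x)-\delta)n+o(n)}$ leaves. Filling all of them takes time at most $2^{\gamma n+o(n)}$.

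**Lemma 3.** *Take at most four sample trees with $\Delta=\sum_i\delta_i\le1/2$, and put $\bar\rho=\prod_i\rho_i$. Let $\Phi_0,\dots,\Phi_L$ be predicates such that $\Phi_j$ depends only on the labels at depths at most $j$. Assume that*

1. *$\Phi_j$ implies $\Phi_{j-1}$;*
2. *whenever $\Phi_{j-1}$ holds, $\Phi_j$ holds for at least a $\bar\rho/32$ fraction of the labellings of depth $j$.*

*If $\Phi_L$ can be evaluated from the filled trees in time $K$, then $\Phi_0$ can be computed in time $2^{o(n)}\big(2^{\gamma n}+\bar\rho^{-L/2}K\big)$.*

*Proof.* Put every label in uniform superposition and fill the leaves. We keep the leaves consistent with the labels throughout. Since filling is an isometry, we may describe operations by their action on the labels alone. Let $t_i$ be the time to fill one leaf of tree $i$.

We first implement the reflection about the uniform state of all labels at depth $j$. Consider the test that takes a node address and flips a bit if that node's label is orthogonal to the uniform state. Choose for each label an orthonormal basis containing the uniform state. In the product basis, the test is an ordinary query to a bit string. Grover search computes the OR of this string with $\kappa_i^{j/2}\mathrm{poly}(n)$ tests in tree $i$. We flip the phase if the OR is $1$ in some tree, and then uncompute. This is the required reflection.

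To keep the leaves consistent, we uncompute the $\kappa_i^{L-j}$ leaves below the addressed node before each test and recompute them afterwards. No other leaf depends on that label. The reflection therefore costs

$$R_j=\mathrm{poly}(n)\sum_i\kappa_i^{L-j/2}\,t_i.$$

Now construct, for $j=L,\dots,0$, a procedure that computes $\Phi_j$ when the deeper labels are uniform, and leaves them uniform. Let $K_j$ be its cost, so that $K_L=K$. By the two assumptions, detection on the labels at depth $j$, with $\Phi_j$ as the marking, computes $\Phi_{j-1}$. Copying the answer and uncomputing restores these labels. Thus $K_{j-1}\le\mathrm{poly}(n)\,\bar\rho^{-1/2}(K_j+R_j)$, and

$$K_0\le2^{o(n)}\Big(\bar\rho^{-L/2}K+\sum_{i}\sum_{j=1}^L\bar\rho^{-j/2}\kappa_i^{L-j/2}t_i\Big).$$

For fixed $i$ the summand is geometric in $j$, so it suffices to bound it at $j=0$ and $j=L$. At $j=0$ it is the cost of filling the tree. At $j=L$ its exponent is at most

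$$\frac{\Delta+H(x_i)-\delta_i+x_i}{2}\le\frac{\Delta+\gamma+x_i/2}{2}\le\frac{\gamma+0.8}{2}\le\gamma.\qquad∎$$

The factor $\bar\rho^{-L/2}$ is the price of sampling. We recover part of it by searching only those splits whose two parts are both stored. The tree structure lets us generate these splits one cell at a time.

**Lemma 4.** *Arrange the groups in four blocks of sizes $x_1,\dots,x_4$, and put $u=x_1+x_2$. Define $\delta_i$ as above for pairs, and put $\delta_i=0$ for single groups. Suppose that every pair has size at most $0.6$, that $\Delta\le1/2$, and that*

$$J(u)+\delta_3+\delta_4\le2\gamma,\qquad J(1-u)+\delta_1+\delta_2\le2\gamma.\tag{5}$$

*Then the regular problem can be solved in time $2^{\gamma n+o(n)}$.*

*Proof.* By binary search, it suffices to decide whether the optimum is at least a given $\tau$. Use a sample tree for each pair. At a node of depth $j-1$, call a subset of $A_j$ *offered* if it labels a child. For a single group, every subset of the right size is offered, and we put $\rho_i=1$.

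Fix a candidate $U$ for the union of the first two blocks, and start at the roots. In cell $A_j$, list in lexicographic order the splits $(Y_1,Y_2)$ of $U\cap A_j$ whose parts are offered for blocks 1 and 2. Keep only the first

$$D=\lceil64B\rho_1\rho_2\rceil$$

entries, where $B=2^{|U\cap A_j|}$ is the same for all $j$. Choosing an entry moves us, in each tree, to the first child with the chosen label. Treat the complement of $U$ and blocks 3 and 4 in the same way, with the corresponding bound $D'$.

A regular partition $(X_1,\dots,X_4)$ *survives to depth $j$* if its splits of $A_1,\dots,A_j$ are found successively in these truncated lists. Let $\Phi_j$ say that some regular partition of value at least $\tau$ survives to depth $j$. Then $\Phi_0$ is the question to be decided, and $\Phi_j$ implies $\Phi_{j-1}$.

For the second assumption of Lemma 3, fix a witness to $\Phi_{j-1}$ and draw the labels at depth $j$ at random. In tree $i$, a given subset is offered with probability $1-(1-1/\sigma_i)^{\kappa_i}\ge\rho_i/2$. Two given distinct subsets are both offered with probability at most $\rho_i^2$. Both bounds also hold for single groups. Hence the event $\mathcal E$ that all four parts of the witness are offered has probability at least $\bar\rho/16$.

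Let $Z$ count the other offered splits of $U\cap A_j$. Each differs from the witness in both parts, so

$$\mathbb E[Z\,\mathbf 1_{\mathcal E}]\le B\rho_1\rho_2\,\bar\rho.$$

Markov's inequality gives $\Pr[\mathcal E\text{ and }Z\ge D]\le\bar\rho/64$. The same holds for the complement of $U$. The witness therefore survives to depth $j$ with probability at least $\bar\rho/16-2\bar\rho/64=\bar\rho/32$.

To evaluate $\Phi_L$, apply maximum finding over $U$. For each $U$, maximize separately over the $D^L$ sequences of list positions on one side and the $D'^L$ sequences on the other, and add the results. A sequence is decoded in time $2^{O(b)}=2^{o(n)}$, and the values of pairs are read from the leaves. Invalid sequences have value $-\infty$. Thus

$$K=2^{H(u)n/2+o(n)}\big(D^{L/2}+D'^{L/2}\big).$$

Since $D\le65\max\{1,B\rho_1\rho_2\}$, the exponent of $\bar\rho^{-L/2}K$ is at most

$$\tfrac12\max\{H(u)+\Delta,\ \ J(u)+\delta_3+\delta_4,\ \ J(1-u)+\delta_1+\delta_2\}\le\gamma.$$

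Lemma 3 completes the proof. ∎

### 3.4 Performance analysis

We now choose the parameters for every profile. We repeatedly use that the $j$ smallest groups have total size at most $j/k$, and that a concave function lies below its tangents.

**Lemma 5.** *Let $\alpha\in(0.282,2/7)$ satisfy $F(\alpha)=1$. Then every regular problem can be solved with $2^{n+o(n)}$ gates.*

*Proof.* Here $k\le7$. We verify (4), which is vacuous for $k\le4$. Put $\eta(p)=F(p)-1$. For $\alpha\le p\le0.4$ we have

$$\frac{H(p)-p}{2}\ge0.285,\qquad \frac{H(p)}2+1-p\le1.148,\qquad 0\le\eta(p)\le1.85\,(p-0.282).\tag{6}$$

The first bound follows from concavity and the values at $0.282$ and $0.4$. The second function decreases on this interval. The third bound comes from the tangent at $0.282$.

*Five groups.* Take $I_1=\{1,2\}$, of size $p\le0.4$, and put $e_1=2\eta(p)/(H(p)-p)\le0.6$. Then

$$\mu_1=F(p)-e_1\,\frac{H(p)-p}{2}=1.$$

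Any other group has size at most $1-2p<1/2$. Its load is therefore at most

$$e_1\big(H(p)/2+1-p\big)+(1-e_1)H(2p).$$

This is at most $1$ exactly when

$$\eta(p)\,\big(H(p)-2p\big)\le\big(2-2p-H(p)\big)\big(1-H(2p)\big).\tag{7}$$

The function $7H(p)-2p$ increases up to $p=0.4$, where it is below $6$. Hence $H(p)-2p\le\frac34(2-2p-H(p))$. Put $z=p-1/4$. Then

$$\eta(p)\le1.85(z-0.032)\le1.85\,z^2/0.128\le14.5z^2,$$

while Pinsker's inequality gives $1-H(2p)\ge8z^2/\ln2\ge11.5z^2$. Since $\frac34\cdot14.5<11.5$, inequality (7) holds.

*Six groups.* Take $I_1=\{3,4\}$ of size $p$ and $I_2=\{1,2\}$ of size $q$. Then $q\le1/3$ and $q\le p\le(1-q)/2<0.36$. Put

$$e_1=\eta(p)/0.285,\qquad e_2=\eta(q)/0.285+0.3e_1\le1.3e_1.$$

By (6) we have $\mu_1\le1$, and also $F(q)-q=(H(q)-q)+q/2\ge0.711$. Therefore

$$\mu_2\le F(q)+e_1\big(\tfrac12\log3+q-F(q)\big)-0.285e_2\le1+(0.082-0.0855)e_1\le1.$$

In stage 2, expression (3) for $I_1$ is at most $0.793$ on $E_1$, at most $1.148$ on $E_2$, and at most $1$ elsewhere. Its load is at most $1$ because $0.148e_2\le0.207e_1$.

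Since $a_5\ge p/2$, every single group has size at most $1-q-3p/2$. Write this bound as $1/6+z$, where $0\le z\le0.13$. The tangent $\eta(x)\le0.085+1.5(x-1/3)$ and the inequality $q\le1/3$ give

$$0.285(e_1+e_2)=1.3\eta(p)+\eta(q)\le0.1955-1.3z.$$

So $e=e_1+e_2\le0.686-4.56z$. In particular, $E_1$ and $E_2$ can be chosen disjoint.

Consider a single group outside the current pair, in either stage. On $E_1\cup E_2$, expression (3) is at most $1.148+2z$. For $E_1$ in stage 2 this follows from $\frac12\log3+2(1/6+z)\le1.148+2z$. In the other cases it follows from (6) or from $H\le1$. Elsewhere, (3) is at most $H(1/6+z)\le0.6501+2.322z$. The load is thus at most

$$0.6501+2.322z+0.498e\le0.992+0.052z<1.$$

*Seven groups.* Take $I_i=\{2i-1,2i\}$ of size $p_i$, for $i=1,2,3$. Each $p_i$ is below $6/7-2\alpha<0.3$, and $a_7<1-3\alpha<0.3$. The numbers $\eta_i=\eta(p_i)$ are nondecreasing, and their average is at most $\eta(2/7)<0.006$. Put

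$$e_i=4\eta_i+1.2\sum_{j<i}e_j.$$

A cell contributes at most $1.3$ to $\mu_i$ if it lies in $E_j$ with $j<i$. It contributes at most $H(0.3)/2+0.3<0.75$ if it lies in $E_i$, and $1+\eta_i$ otherwise. Hence

$$\mu_i\le1+\eta_i+0.3\sum_{j<i}e_j-0.25e_i=1.$$

Explicitly, $e_1=4\eta_1$, $e_2=4.8\eta_1+4\eta_2$ and $e_3=10.56\eta_1+4.8\eta_2+4\eta_3$. The larger coefficients multiply the smaller $\eta_i$, so $e_1\le0.024$, $e_2\le0.053$ and $e_3\le0.117$. In any stage, every load is at most

$$e_1+\tfrac12e_2\log3+\tfrac12e_3H(0.3)+H(0.3)<1.\qquad∎$$

**Lemma 6.** *Let $\beta=0.859$, and let $\alpha\in(0.215,2/9)$ satisfy $F(\alpha)=\beta$. Then every regular problem can be solved in the QRAM model in time $2^{\beta n+o(n)}$.*

*Proof.* Here $k\le9$. For $k\le8$ we apply Lemma 4 with $\gamma=\beta$. A pair of size $x\le0.6$ then has $\delta=F(x)-\beta>0$, because $x>\alpha$.

An inequality in (5) holds if its two $\delta$ terms vanish, since $J<1.585$. This settles $k\le4$. It also holds if both terms belong to pairs. To see this, consider the concave function

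$$\Gamma(u)=J(1-u)+2F(u/2),\qquad \Gamma'(u)=\log\frac{(1-u)(2-u)}{u^2}-\frac12.$$

We have $\Gamma(0.6)<3.4336$, $0<\Gamma'(0.6)<0.138$ and $\Gamma'(0.615)<0$. Hence

$$\Gamma(u)<3.4336+0.015\cdot0.138<3.436=4\beta.$$

If blocks 1 and 2 are pairs, concavity gives $J(1-u)+\delta_1+\delta_2\le\Gamma(u)-2\beta\le2\beta$. The argument for blocks 3 and 4 is symmetric.

For $5\le k\le8$ we choose the blocks as follows.

| $k$ | Blocks 1, 2 | Blocks 3, 4 | Bound on pair sizes | Bound on $\Delta$ |
|---|---|---|---|---|
| 5 | $\{3,4\},\{5\}$ | $\{1\},\{2\}$ | $2(1-\alpha)/3<0.53$ | $1.265-\beta<0.41$ |
| 6 | $\{1,2\},\{3,4\}$ | $\{5\},\{6\}$ | $2/3-\alpha<0.46$ | $2(F(1/3)-\beta)<0.46$ |
| 7 | $\{3,4\},\{5,6\}$ | $\{1,2\},\{7\}$ | $6/7-2\alpha<0.43$ | $3(F(2/7)-\beta)<0.45$ |
| 8 | $\{1,2\},\{3,4\}$ | $\{5,6\},\{7,8\}$ | $1-3\alpha<0.36$ | $4(F(1/4)-\beta)<0.31$ |

The cases $k=6$ and $k=8$ are now complete. One inequality remains for each of $k=5$ and $k=7$.

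*Five groups.* Put $x=a_3+a_4$ and $y=a_1+a_2$. We need $F(x)+J(y)\le3\beta=2.577$. We have $x+y\le4/5$, $y\le2/5$ and $0<F'(2/5)<J'(2/5)$. The tangents at $2/5$ therefore give

$$F(x)+J(y)\le F(2/5)+J(2/5)<2.542.$$

*Seven groups.* We need $J(u)+F(x_3)\le3\beta$. We have $u+x_3\le6/7$, $x_3\le2/7$ and $0<J'(4/7)<F'(2/7)$. In the same way,

$$J(u)+F(x_3)\le J(4/7)+F(2/7)<2.563.$$

*Nine groups.* We use two layers of trees. The outer layer has target exponent $\beta$ and consists of the trees of $I_i=\{2i-1,2i\}$ for $i=1,\dots,4$. Their sizes $p_1\le\dots\le p_4$ sum to at most $8/9$, so

$$\Delta=\sum_i\big(F(p_i)-\beta\big)\le4\big(F(2/9)-\beta\big)<0.066.$$

To look up a set $X$ in a tree, move at depth $j$ to the first child labelled $X\cap A_j$, and fail if there is none. Fix a threshold $\tau$. Let $\Phi_j$ say that, for some regular partition into $I_1,\dots,I_4,\{9\}$ of value at least $\tau$, all four lookups reach depth $j$. These predicates satisfy the assumptions of Lemma 3, even with fraction $\bar\rho/16$. It therefore suffices to evaluate $\Phi_L$ with exponent $\gamma=\beta-\Delta/2>0.82$.

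Evaluating $\Phi_L$ is a regular problem with five groups $I_1,\dots,I_4,\{9\}$, in which a failed lookup has value $-\infty$. All five value functions take time $2^{o(n)}$. Apply Lemma 4 with target $\gamma$, taking as blocks the pair $\{I_2,I_3\}$ and the single groups $I_4$, $I_1$ and $\{9\}$, in this order. The inner tree is built and erased within each call, while the outer trees are only read.

Put $x=p_2+p_3<8/9-2\alpha<0.46$ and $y=p_1+a_9$. The inner tree has $\delta<1/2$. Condition (5) follows from $F(x)+J(y)\le3\gamma$, which is equivalent to

$$F(x)+J(y)+\tfrac32\sum_iF(p_i)\le9\beta=7.731.$$

The left side is concave. At $p_i=2/9$, $a_9=1/9$ it is below $7.717$. Put $c_1=F'(4/9)\in(0,2)$ and $c_2=\frac32F'(2/9)>2$, and note that $J'(1/3)=2$. The linear term of the tangent at this point is

$$c_1\big(p_1+p_2+p_3-\tfrac23\big)+(2-c_1)\big(p_1-\tfrac29\big)+(2-c_2)\big(a_9-\tfrac19\big).$$

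Each summand is nonpositive, so the inequality holds. Binary search on $\tau$ completes the proof. ∎

*Proof of Theorems 1 and 2.* The upper bounds follow from Lemma 1 together with Lemma 5 and Lemma 6, respectively. For Theorem 2, note that $2^{0.859}<1.814$.

For the lower bounds we use a standard argument (compare [22]). The zero game has optimum $0$, and changing any one coalition value to $1$ changes the optimum to $1$. A circuit must therefore act on each of the $2^n-1$ entries, and one gate touches at most two of them. Likewise, on the zero game a bounded-error classical algorithm must query each entry with probability at least $1/3$. ∎

## 4 Conclusion

TAB-Q settles the quantum gate complexity of the CSGP at $2^{n+o(n)}$ when the coalition values are given as a table. With a value oracle and QRAM, it finds an optimal structure in time $O(1.814^n)$, which is less than a classical algorithm needs to read the game.

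Both results are asymptotic, and we report no experiments. The algorithms need fault tolerance and exponential memory, and their subexponential factors are large.

We do not claim that the base $1.814$ is optimal. Unstructured search gives only the lower bound $\Omega(2^{n/2})$ in the oracle model [23]. It remains open whether the CSGP can be solved there in time $3^{n/2+o(n)}$, which would be a full quadratic speedup over the dynamic program (1).
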